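\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\delta}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Three-Bit Flows and Strong Embeddings \\ Beyond Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attaching discs to the members of a cycle double cover produces a surface that
may be pinched at vertices of degree four or more. We strengthen the cycle
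double cover theorem by controlling these pinches. Given any cycle $C$ in any
2-connected multigraph, there is a cycle double cover with no pinch at any
vertex of degree four on $C$. Hence the strong embedding conjecture holds for
graphs of maximum degree at most four whose vertices of degree four lie on a
common cycle. The case with no vertex of degree four is equivalent to the
cycle double cover theorem. The main ingredient is a nowhere-zero three-bit
flow whose third bit vanishes on every edge meeting the closed neighborhood of
a prescribed vertex. By a parity argument we also prove the strong embedding
conjecture for all Hamiltonian graphs of maximum degree at most six.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The cycle double cover conjecture of Szekeres and Seymour
\cite{Szekeres1973,Seymour1979} is now a theorem
\cite{OpenAI-CDC,Kintali2026}. One of its motivations was a stronger question:
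can the cycles be chosen to be the face boundaries of an embedding in a
surface? For cubic graphs the two questions coincide. At a vertex of degree
four or more they do not, since the covering cycles may close up around the
vertex in several separate rounds. In this paper we show how to prevent this
at many vertices simultaneously.

Graphs are finite and may have parallel edges. Loops occur only in the
auxiliary graphs used for constructing flows. We write $\dd(v)$ for the set of
edges at $v$, and $N[v]$ for the set consisting of $v$ and its neighbors. A
graph is \emph{2-connected} if it is connected, loopless and bridgeless, has
at least two vertices, and has no cut vertex. A \emph{cycle} is a connected
2-regular subgraph, so a pair of parallel edges is a cycle.

\begin{definition}
A \emph{cycle double cover} is a multiset $\mathcal C$ of cycles that uses
each edge exactly twice. The \emph{link} of $\mathcal C$ at $v$ is the
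2-regular multigraph with vertex set $\dd(v)$ in which each member of
$\mathcal C$ through $v$ joins the two edges that it uses at $v$. The cover is
\emph{smooth at $v$} if this link is connected, and \emph{pinched at $v$}
otherwise.
\end{definition}

\begin{definition}
A \emph{strong embedding} is an embedding in a closed surface in which every
face is an open disc bounded by a cycle.
\end{definition}

Attach a disc along each member of a cycle double cover of a connected graph.
A small neighborhood of $v$ in the resulting space is the cone over the link
at $v$. Thus a cover that is smooth at every vertex is the family of face
boundaries of a strong embedding. Links have no loops, so smoothness is
automatic at vertices of degree at most three.

\begin{conjecture}[Strong Embedding Conjecture; see \cite{Jaeger1985}]
\label{conj:strong}
Every 2-connected graph has a strong embedding.
\end{conjecture}

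Our first result applies to every 2-connected graph.

\begin{theorem}[Smoothness along a cycle]
\label{thm:main}
Let $G$ be a 2-connected graph and let $C$ be a cycle of $G$. Then $G$ has a
cycle double cover that is smooth at every vertex of degree four on $C$.

In particular, if $G$ has maximum degree at most four and its vertices of
degree four lie on a common cycle, then $G$ has a strong embedding.
\end{theorem}

Applying the first statement to each block gives the cycle double cover
theorem. There is no restriction on the number of vertices of degree four on
$C$, or on the structure of $G-V(C)$. When $C$ is spanning, we can go up to
degree six.

\begin{theorem}[Hamiltonian graphs]
\label{thm:hamiltonian}
Every loopless Hamiltonian graph has a cycle double cover that is smooth at
every vertex of degree at most six.

In particular, every loopless Hamiltonian graph of maximum degree at most six
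has a strong embedding.
\end{theorem}

In the embeddings given by both theorems, the faces can be colored with eight
colors so that any two faces with a common \emph{vertex} have different
colors. We do not prove Conjecture~\ref{conj:strong} in full, even for maximum
degree four. Section~\ref{sec:conclusion} explains what is missing.

\subsection{Related work}

The proofs of the cycle double cover theorem by OpenAI \cite{OpenAI-CDC} and
Kintali \cite{Kintali2026} turn a nowhere-zero $\F_2^3$-flow on a cubic graph
into pairs of edge labels. Hu\v{s}ek and \v{S}\'amal \cite{HusekSamal2026}
interpret this construction in terms of embeddings. Oum's exposition
\cite{Oum2026} notes that it settles Conjecture~\ref{conj:strong} for cubic
graphs and leaves the general case open. We use the conversion from flows to
labels as an input, so Theorem~\ref{thm:main} is a strengthening of the cycle
double cover theorem and not an independent proof of it.

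Earlier results on Conjecture~\ref{conj:strong} include the cases of
projective-planar graphs \cite{Negami1988,RSS1994}, graphs on the double torus
\cite{Zha1995}, and graphs with no $V_8$-minor \cite{RobertsonZha2001}. Our
hypotheses bound neither the genus nor the size of clique minors.

Our flow construction follows Seymour's method \cite{Seymour1981} of finding
disjoint cycles whose contraction leaves a graph with a flow in a smaller
group. In its rooted versions, such as that of DeVos, Rollov\'a and
\v{S}\'amal \cite{DRS2017}, the cycles avoid a prescribed vertex. We make them
avoid all its neighbors too, using Catlin's lemma on contracting 4-cycles
\cite{Catlin1989}. The notion of a rich edge comes from normal edge-colorings,
which Mazzuoccolo and Mkrtchyan \cite{MM2020} studied through three-bit flows.

The counting argument for Theorem~\ref{thm:hamiltonian} follows Ulyanov's
proof of Sabidussi's compatibility conjecture \cite{Ulyanov2026}, which
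extends a dominating cycle of a cubic graph to a cycle double cover. We apply
it to whole paths and cycles of chords, and use it once on each side of the
Hamilton cycle.

\subsection{Proof strategy and roadmap}

Smoothness depends on how the covering cycles run through the whole graph. We
replace it by a local condition on labels. There are four stages.
\begin{enumerate}
\item \emph{A local certificate.}
Section~\ref{sec:labels} shows that a labeling gives a smooth cover at $v$ if
the label pairs at $v$ form a cycle. At a vertex of degree four this can be
forced by the flow alone (Lemma~\ref{lem:rich}).

\item \emph{A rooted flow theorem.}
Section~\ref{sec:rooted} constructs a nowhere-zero three-bit flow that uses
only two bits at a root and at all its neighbors
(Theorem~\ref{thm:rooted}).

\item \emph{Vertices of degree four.}
Section~\ref{sec:four} splits each vertex of degree four on $C$ into one
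vertex on the cycle and one next to it. The cycle is contracted to form the
root, and afterwards receives the third bit. This proves
Theorem~\ref{thm:main}.

\item \emph{The two sides of a Hamilton cycle.}
Section~\ref{sec:side} uses four labels to treat a set of chords with at most
two chords at each vertex. Section~\ref{sec:six} combines two such sets and
proves Theorem~\ref{thm:hamiltonian}.
\end{enumerate}

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, put
\[
W=\{(x_1,x_2,0):x_1,x_2\in\F_2\}\subset\F_2^3,
\qquad \zeta=(0,0,1).
\]
A \emph{three-bit flow} assigns a vector of $\F_2^3$ to each edge so that the
values at each vertex sum to zero, a loop being counted twice. It is a
\emph{$W$-flow} if all its values lie in $W$, and \emph{nowhere-zero} if no
value is $0$. We call it \emph{flat at $v$} if the values of all edges at $v$
lie in $W$.

For a cycle $Z$ of $H$, the graph $H/Z$ is obtained by contracting the edges
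of $Z$. All other edges are kept, so chords become loops. For a family $\cF$
of vertex-disjoint cycles, $H/\cF$ is defined in the same way. Contraction
creates no new edge cuts.

\begin{lemma}[Extension over a cycle]
\label{lem:extend}
Let $Z=z_1z_2\cdots z_\ell z_1$ be a cycle of $H$, and let $f$ be a three-bit
flow on $H/Z$. Let $s_i$ be the sum of the values of $f$ at $z_i$, with loops
counted twice. For each $t\in\F_2^3$, giving the edge $z_iz_{i+1}$ the value
\begin{equation}
t+s_1+\cdots+s_i\qquad(1\le i\le\ell,\ z_{\ell+1}=z_1)
\label{eq:extend}
\end{equation}
extends $f$ to a flow on $H$.
\end{lemma}

\begin{proof}
Conservation at the contracted vertex gives $s_1+\cdots+s_\ell=0$. Hence, for
every $i$, the two new values at $z_i$ sum to $s_i$.
\end{proof}

If all the $s_i$ lie in $W$, then the choice $t=\zeta$ puts every new value
outside $W$. In particular these values are nonzero, however long $Z$ is. For
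short cycles the third bit is not needed.

\begin{lemma}[Catlin \cite{Catlin1989}]
\label{lem:catlin}
Let $Z$ be a cycle of length at most four in $H$. If $H/Z$ has a nowhere-zero
$W$-flow, then so does $H$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:extend}. If some $t\in W$ is not one of the
partial sums $s_1+\cdots+s_i$, then \eqref{eq:extend} gives the required flow.
Otherwise $\ell=4$ and the four partial sums are distinct, which forces
\begin{equation}
(s_1,s_2,s_3,s_4)=(a,b,a,b)
\quad\text{with $a,b$ distinct and nonzero}.
\label{eq:bad}
\end{equation}

Consider the subgraph formed by the edges outside $Z$ that have value $a$ or
$b$. Applying the linear functional on $W$ that takes both $a$ and $b$ to $1$,
we see that its vertices of odd degree are exactly $z_1,\dots,z_4$. It
therefore contains a path from $z_1$ to some $z_j$ with $j\ne1$. Add $a+b$ to
the values along this path. The result is another nowhere-zero $W$-flow on
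$H/Z$, and its sums are $(b,a,a,b)$, $(b,b,b,b)$ or $(b,b,a,a)$. None of these
has the form \eqref{eq:bad}, so the new flow extends.
\end{proof}

\section{Labels and smooth vertices}
\label{sec:labels}

\begin{definition}
A \emph{labeling} of a loopless graph assigns a two-element set
$P_e\subset\F_2^3$ to each edge $e$, so that each label occurs on an even
number of edges at each vertex. The \emph{label graph} at $v$ has the labels
occurring at $v$ as its vertices, and has one edge $P_e$ for each
$e\in\dd(v)$. The labeling is \emph{rainbow at $v$} if this graph is a cycle.
\end{definition}

A label graph is loopless and all its degrees are even. So at a vertex of
degree two it is a pair of parallel edges, and at a vertex of degree three it
is a triangle. Every labeling is rainbow at such vertices.

If a loopless graph $G$ is obtained from a loopless graph $G'$ by contracting
edges, then any labeling of $G'$ restricts to a labeling of $G$. This follows
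by summing the parity conditions over each contracted set.

\begin{lemma}[Rainbow vertices are smooth]
\label{lem:smooth}
A graph with a labeling has a cycle double cover that is smooth at every
vertex where the labeling is rainbow. If the graph is 2-connected and the
labeling is rainbow everywhere, then the graph has a strong embedding whose
faces are colored with eight colors, with distinct colors on any two faces
sharing a vertex.
\end{lemma}

\begin{proof}
For each label $\alpha$, the edges with $\alpha\in P_e$ form a subgraph with
even degrees. Decompose it into cycles and give them color $\alpha$. Together
these cycles cover each edge twice.

At a rainbow vertex $v$, each label that occurs does so on exactly two edges.
Exactly one cycle of that color passes through $v$, and it uses those two
edges. So two edges at $v$ are adjacent in the link whenever their label pairs
intersect. Since the label graph is connected, so is the link. Both assertions
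follow.
\end{proof}

The next theorem is our external input. It is contained in
\cite[Theorem~9.1 and Section~10]{Kintali2026}; see also
\cite{OpenAI-CDC,Oum2026}.

\begin{theorem}[From flows to labels \cite{OpenAI-CDC,Kintali2026}]
\label{thm:lift}
Let $f$ be a nowhere-zero three-bit flow on a loopless cubic graph. Then there
is a labeling in which, for every edge $e$, the two elements of $P_e$ sum to
$f(e)$.
\end{theorem}

This labeling comes from a linear system, and we have no control over which
solution is obtained. We therefore need a condition that works for all
solutions. Call an edge $uv$ of a cubic graph \emph{rich} if the set of flow
values at $u$ differs from the set of flow values at $v$.

\begin{lemma}[Labels around a rich edge]
\label{lem:rich}
Take any labeling as in Theorem~\ref{thm:lift}, and let $e=uv$ be rich. The
pairs on the other two edges at $u$ and the other two edges at $v$ form a
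cycle of length four.
\end{lemma}

\begin{proof}
Write $P_e=\{\alpha,\beta\}$. The label graphs at $u$ and $v$ are triangles,
say on $\{\alpha,\beta,\gamma\}$ and $\{\alpha,\beta,\gamma'\}$. The flow
values at a vertex are the pairwise sums of its three labels. As $e$ is rich,
we have $\gamma\ne\gamma'$. The four pairs therefore form the cycle
$\alpha\gamma\beta\gamma'\alpha$.
\end{proof}

\section{Flows that are flat around a root}
\label{sec:rooted}

A \emph{rooted cubic graph} is a connected graph $H$ with a distinguished
vertex $r$ such that every other vertex has degree three. The root $r$ may
have any degree and may carry loops. We say that $H$ is 3-edge-connected if at
least three edges leave every nonempty proper subset of $V(H)$.

\begin{proposition}[Cycles away from the root]
\label{prop:cycles}
Let $(H,r)$ be a 3-edge-connected rooted cubic graph. There is a family $\cF$
of vertex-disjoint cycles of $H-N[r]$ such that $H/\cF$ has a nowhere-zero
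$W$-flow.
\end{proposition}

\begin{proof}
We use induction on $|V(H)|$. If $r$ is the only vertex, take
$\cF=\emptyset$. Otherwise we shall contract a connected subgraph containing
$r$ to a new root $r'$. This gives a smaller 3-edge-connected rooted cubic
graph, and every vertex of $N[r]$ is mapped into $N[r']$.

\medskip
\noindent\textbf{Case 1: $r$ lies on a cycle $Z$ of length two, three or four.}
Apply the induction hypothesis to $H/Z$. The resulting family $\cF$ consists
of cycles of $H$ avoiding both $V(Z)$ and $N[r]$. Thus $Z$ is a cycle of
$H/\cF$, and $(H/\cF)/Z$ has a nowhere-zero $W$-flow. By
Lemma~\ref{lem:catlin}, so does $H/\cF$.

\medskip
\noindent\textbf{Case 2: there is no such cycle.}
Put $N=N[r]\setminus\{r\}$ and $H_0=H-N[r]$. Each vertex of $N$ has exactly
one edge to $r$ and no edge to a vertex of $N$, so it has two edges to $H_0$.
In particular $H_0$ is nonempty.

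Delete the bridges of $H_0$. The remaining components, joined by these
bridges, form a forest. So some component $B$ is incident with at most one
bridge of $H_0$. By 3-edge-connectivity, at least two edges join $B$ to $N$.
They do not all end at the same vertex $t$. If they did, the only edges
leaving $V(B)\cup\{t\}$ would be $tr$ and at most one bridge of $H_0$.

Hence there are edges $bt$ and $b't'$ with $b,b'\in V(B)$ and with $t,t'\in N$
distinct. We have $b\ne b'$, since otherwise $rtbt'r$ would be a cycle of
length four. The graph $B$ is connected and bridgeless, so it contains two
edge-disjoint paths from $b$ to $b'$. Its degrees are at most three, so these
paths share no internal vertex. Their union is a cycle $D$ of $H_0$.

Let $d$ be the contracted vertex of $H/D$, and let $Z$ be the 4-cycle
$rtdt'r$. Apply the induction hypothesis to $(H/D)/Z$ to obtain a family
$\cF'$. Then $\cF=\cF'\cup\{D\}$ is a family of vertex-disjoint cycles of
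$H-N[r]$. Again $Z$ is a cycle of $H/\cF$, and $(H/\cF)/Z$ has a nowhere-zero
$W$-flow. Lemma~\ref{lem:catlin} completes the proof.
\end{proof}

\begin{theorem}[Rooted three-bit flows]
\label{thm:rooted}
Every bridgeless rooted cubic graph $(H,r)$ has a nowhere-zero three-bit flow
that is flat at every vertex of $N[r]$.
\end{theorem}

\begin{proof}
We use induction on $|E(H)|$.

\medskip
\noindent\textbf{Case 1: $H$ is 3-edge-connected.}
Take the family $\cF$ and the $W$-flow given by
Proposition~\ref{prop:cycles}. Extend the flow over each member of $\cF$ by
Lemma~\ref{lem:extend}, with $t=\zeta$. The edges of these cycles get values
outside $W$, and all other edges keep their nonzero values in $W$. No member
of $\cF$ meets $N[r]$, so this flow is as required.

\medskip
\noindent\textbf{Case 2: $H$ has an edge cut of size two.}
Let $X$ be the side of the cut not containing $r$. Write the cut edges as $xy$
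and $x'y'$ with $x,x'\in X$. Since $H$ is bridgeless, both sides are
connected. Also $x\ne x'$, for otherwise the third edge at $x$ would be a
bridge. Form
\[
H_1=(H-X)+e_1,\qquad H_2=H[X]+e_2,
\]
where $e_1=yy'$ and $e_2=xx'$ are new edges. Both graphs are contractions of
$H$, so they are connected and bridgeless. Both have fewer edges than $H$.

Apply the induction hypothesis to $(H_1,r)$ and to $(H_2,x)$, obtaining flows
$f_1$ and $f_2$. The flow $f_2$ is flat at both $x$ and $x'$, and in
particular $f_2(e_2)\in W$. Choose a linear automorphism $A$ of $\F_2^3$ with
$Af_2(e_2)=f_1(e_1)$. If $f_1(e_1)\in W$, choose it so that $A(W)=W$. Use
$f_1$ on $H-X$, use $Af_2$ on $H[X]$, and give both cut edges the value
$f_1(e_1)$. This is a nowhere-zero flow $f$ on $H$.

Let $u\in N[r]$. If $u\notin X$, then $u$ also lies in the closed neighborhood
of $r$ in $H_1$, so $f$ is flat at $u$. If $u\in X$, then $u\in\{x,x'\}$ and
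$r\in\{y,y'\}$. In that case $f_1(e_1)\in W$, so $A(W)=W$, and $f$ is again
flat at $u$.
\end{proof}

The radius in Theorem~\ref{thm:rooted} cannot be increased to two. The
Petersen graph has diameter two and has no nowhere-zero $W$-flow.

\section{Vertices of degree four on a cycle}
\label{sec:four}

\begin{proposition}
\label{prop:four}
Let $C$ be a cycle of a 2-connected graph $G$. Then $G$ has a labeling that is
rainbow at every vertex of degree four on $C$.
\end{proposition}

\begin{proof}
If $G$ is a cycle, give all edges the same pair. Otherwise suppress the
vertices of degree two. This leaves a 2-connected graph in which $C$ is still
a cycle, and a labeling of that graph gives one of $G$. We may thus assume
that all degrees are at least three.

\medskip
\noindent\textbf{Step 1: pass to a cubic graph.}
Construct $G'$ by replacing each vertex $v$ of degree $d\ge4$ as follows.
\begin{enumerate}
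\item[(a)] If $v\notin V(C)$, replace it by a cycle of length $d$, attaching
one edge of $\dd(v)$ to each new vertex.
\item[(b)] If $v\in V(C)$ and $d\ge5$, replace it by a path on $d-2$ vertices.
Attach the two edges of $C$ at $v$ to the two ends of this path, and attach
one of the other edges of $\dd(v)$ to each vertex of the path.
\item[(c)] If $v\in V(C)$ and $d=4$, replace it by an edge $v^\circ v^*$.
Attach the two edges of $C$ to $v^\circ$ and the other two edges to $v^*$.
\end{enumerate}
The graph $G'$ is connected, loopless and cubic, and contracting the new edges
gives $G$. The edges of $C$, together with the paths in (b), form a cycle
$C'$. This cycle contains every $v^\circ$ and no $v^*$.

We check that $G'$ is bridgeless. The new edges in (a) and (b) lie on cycles.
An old edge that is a bridge of $G'$ would be a bridge of $G$. Finally,
consider an edge $v^\circ v^*$. The graph $G'-\{v^\circ,v^*\}$ is connected
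because $G-v$ is connected, and both $v^\circ$ and $v^*$ have neighbors in it.
So $v^\circ v^*$ lies on a cycle.

\medskip
\noindent\textbf{Step 2: make every edge $v^\circ v^*$ rich.}
Let $H=G'/C'$, and take the contracted vertex as the root $r$. This is a
bridgeless rooted cubic graph, and each $v^*$ is a neighbor of $r$.
Theorem~\ref{thm:rooted} gives a nowhere-zero three-bit flow on $H$ that is
flat at $r$ and at every $v^*$.

Extend the flow over $C'$ by Lemma~\ref{lem:extend}, with $t=\zeta$. Flatness
at $r$ ensures that all values on $C'$ lie outside $W$. We obtain a
nowhere-zero flow on $G'$ that is flat at each $v^*$ and at no $v^\circ$.
Every edge $v^\circ v^*$ is therefore rich.

\medskip
\noindent\textbf{Step 3: label and contract.}
Apply Theorem~\ref{thm:lift} to this flow, and restrict the resulting labeling
to $G$. By Lemma~\ref{lem:rich}, the label graph at each vertex treated in (c)
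is a 4-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:smooth} to the labeling of Proposition~\ref{prop:four}.
Under the hypotheses of the second statement, choose $C$ to contain all
vertices of degree four. The labeling is then rainbow at every vertex.
\end{proof}

\section{Labeling one side of a Hamilton cycle}
\label{sec:side}

We now work with the four labels in $W$. The following counting principle is
the one behind \cite{Ulyanov2026}. We include a proof of the form that we
need.

\begin{lemma}[Parity lemma]
\label{lem:parity}
Let $I$ be a finite set. For distinct $i,j\in I$, let
$\beta_{ij}\colon W\times W\to\F_2$ be bilinear, with
$\beta_{ij}(x,y)=\beta_{ji}(y,x)$. Then there is an odd number of families
$\lambda\in(W\setminus\{0\})^I$ satisfying
\begin{equation}
\sum_{j\ne i}\beta_{ij}(\lambda_i,\lambda_j)=0
\qquad\text{for every }i\in I.
\label{eq:balance}
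\end{equation}
\end{lemma}

\begin{proof}
Write $b_{ij}=\beta_{ij}(\lambda_i,\lambda_j)$, so that $b_{ij}=b_{ji}$.
Modulo two, the number of solutions is
\[
\sum_\lambda\prod_{i\in I}\Bigl(1+\sum_{j\ne i}b_{ij}\Bigr)
=\sum_{\sigma}\sum_\lambda\prod_{(i,j)\in\sigma}b_{ij}.
\]
Here $\lambda$ ranges over $(W\setminus\{0\})^I$, and $\sigma$ ranges over the
arc sets of loopless digraphs on $I$ with all outdegrees at most one. The
empty arc set contributes $3^{|I|}$, which is odd.

The directed cycles of any $\sigma$ are vertex-disjoint. Fix an order on $I$.
If $\sigma$ has directed cycles of length at least three, reverse the one
whose least vertex is smallest. This is an involution without fixed points,
and it preserves the product. So the contributions of these $\sigma$ cancel.

Consider any remaining nonempty $\sigma$. Its underlying simple graph is a
forest, because the bound on the outdegrees forces every cycle of that graph
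to be directed. Since $b_{ij}b_{ji}=b_{ij}$ in $\F_2$, the product has one
factor for each edge of the forest. If $\ell$ is a leaf, the product is
therefore linear in $\lambda_\ell$. The three nonzero elements of $W$ sum to
zero, so summing over $\lambda_\ell$ gives zero. Hence the total is odd.
\end{proof}

For $x,y\in W$ put $\ip{x}{y}=x_1y_2+x_2y_1$. This symmetric bilinear form
equals $1$ exactly when $x$ and $y$ are distinct and nonzero. Define
$q\colon W\to\F_2$ by $q(0)=0$ and $q(x)=1$ for $x\ne0$. Then
$q(x+y)=q(x)+q(y)+\ip{x}{y}$, and by induction
\begin{equation}
q(y_1+\cdots+y_m)=\sum_k q(y_k)+\sum_{l<k}\ip{y_k}{y_l}
\qquad(y_1,\dots,y_m\in W).
\label{eq:quadratic}
\end{equation}

\begin{proposition}[One side of the cycle]
\label{prop:side}
Let $K$ be a loopless graph of maximum degree at most two on the vertices
$v_1,\dots,v_n$. There are labels $t_0,t_1,\dots,t_n\in W$ with $t_0=t_n$, and
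two-element sets $P_e\subset W$ for $e\in E(K)$, with the following property.
For every $k$, the pairs $P_e$ at $v_k$ are the edges of a path from $t_{k-1}$
to $t_k$ with no repeated label. When $v_k$ is isolated, this means that
$t_{k-1}=t_k$.
\end{proposition}

\begin{proof}
Let $K_i$, $i\in I$, be the components of $K$ that contain an edge. Each is a
path or a cycle, so $K$ has a proper edge-coloring $g_0$ by the three nonzero
elements of $W$. Identify $W$ with the additive group of the field $\F_4$. For
$\lambda\in(W\setminus\{0\})^I$, to be chosen later, put
\[
g(e)=\lambda_i\,g_0(e)\qquad(e\in E(K_i)).
\]
This is again a proper edge-coloring by nonzero elements. Define
\[
s_k=\sum_{e\in\dd(v_k)}g(e),
\qquad t_0=0,\qquad t_k=s_1+\cdots+s_k,
\]
and let $J_i=\{k:v_k\in V(K_i)\}$. Then $s_k\ne0$ for $k\in J_i$. Each edge
has two ends, so
\begin{equation}
\sum_{k\in J_i}s_k=0\qquad(i\in I).
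\label{eq:zerosum}
\end{equation}
In particular $t_n=0$.

\medskip
\noindent\textbf{Step 1: one equation at each vertex.}
For bits $w_e\in\F_2$, set
\[
P_e=\{y\in W:\ip{g(e)}{y}=w_e\}.
\]
This is one of the two cosets of $\{0,g(e)\}$ in $W$. We claim that the
required property holds at a nonisolated vertex $v_k$ provided that
\begin{equation}
\sum_{e\in\dd(v_k)}w_e=\ip{s_k}{t_{k-1}}+\deg_K(v_k)+1
\qquad\text{in }\F_2.
\label{eq:vertex}
\end{equation}

Write $t=t_{k-1}$. If $v_k$ has just one edge $e$, then \eqref{eq:vertex} says
that $t\in P_e$, so $P_e=\{t_{k-1},t_k\}$. If $v_k$ has two edges $e,e'$, then
\eqref{eq:vertex} says that exactly one of their pairs contains $t$, say
$P_e$. Since $\ip{g(e')}{g(e)}=1$, the label $t+g(e)$ then lies in $P_{e'}$.
The two pairs thus form the path
\[
t,\qquad t+g(e),\qquad t+g(e)+g(e')=t_k,
\]
whose three labels are distinct. This proves the claim.

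\medskip
\noindent\textbf{Step 2: one condition for each component.}
The columns of the incidence matrix of a connected graph span, over $\F_2$,
all vectors with coordinate sum zero. So the equations \eqref{eq:vertex} on
$K_i$ are solvable exactly when their right sides sum to zero. The degree sum
is even, and the condition becomes
\begin{equation}
\sum_{k\in J_i}\ \sum_{l<k}\ip{s_k}{s_l}=|J_i|
\qquad\text{in }\F_2.
\label{eq:component}
\end{equation}
By \eqref{eq:quadratic} and \eqref{eq:zerosum}, the terms with $l\in J_i$ sum
to $\sum_{k\in J_i}q(s_k)=|J_i|$. Isolated vertices contribute nothing. Hence
\eqref{eq:component} is the $i$th equation of \eqref{eq:balance}, with
\[
\beta_{ij}(\lambda_i,\lambda_j)
=\sum_{\substack{k\in J_i,\ l\in J_j\\ l<k}}\ip{s_k}{s_l}.
\]

\medskip
\noindent\textbf{Step 3: choose $\lambda$.}
For $k\in J_i$, the vector $s_k$ is $\lambda_i$ times a fixed element of
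$\F_4$. The last formula therefore defines an $\F_2$-bilinear function on
$W\times W$. By \eqref{eq:zerosum},
\[
\beta_{ij}(\lambda_i,\lambda_j)+\beta_{ji}(\lambda_j,\lambda_i)
=\Bigl\langle\sum_{k\in J_i}s_k,\ \sum_{l\in J_j}s_l\Bigr\rangle=0.
\]
Lemma~\ref{lem:parity} now gives a choice of $\lambda$ for which
\eqref{eq:component} holds for every $i$. Solving \eqref{eq:vertex} on each
component gives the required pairs.
\end{proof}

\section{From two sides to a surface}
\label{sec:six}

\begin{proposition}
\label{prop:six}
Every loopless Hamiltonian graph of maximum degree at most six has a labeling
that is rainbow at every vertex.
\end{proposition}

\begin{proof}
Let $G$ be such a graph, let $C=v_1v_2\cdots v_nv_1$ be a Hamilton cycle, and
put $K=G-E(C)$. Then $K$ has maximum degree at most four.

Take two copies of $K$, and join the two copies of each vertex $v$ by
$4-\deg_K(v)$ parallel edges. The resulting multigraph is 4-regular. By
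Petersen's theorem \cite{Petersen1891}, it is the union of two edge-disjoint
2-factors. Restricting them to one copy partitions $E(K)$ into two spanning
subgraphs $K^0$ and $K^1$, each of maximum degree at most two.

Apply Proposition~\ref{prop:side} to $K^0$ and to $K^1$, with the vertex order
$v_1,\dots,v_n$. In the second application, add $\zeta$ to every label. We
obtain labels $t^0_k$ and pairs for $K^0$ in $W$, and labels $t^1_k$ and pairs
for $K^1$ in the disjoint set $W+\zeta$. Give the edge $v_kv_{k+1}$ of $C$ the
pair $\{t^0_k,t^1_k\}$, where $v_{n+1}=v_1$.

At $v_k$, the edges of $K^0$ give a path from $t^0_{k-1}$ to $t^0_k$. The
edges of $K^1$ give a vertex-disjoint path from $t^1_{k-1}$ to $t^1_k$. Either
path may have length zero. One edge of $C$ joins the first labels of the two
paths, and the other joins their last labels. The pairs at $v_k$ therefore
form a cycle. This verifies both the parity condition and the rainbow
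condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamiltonian}]
Let $C$ be a Hamilton cycle of $G$. Replace each vertex of degree at least
seven by a path of cubic vertices along $C$, as in operation (b) of
Section~\ref{sec:four}. The new graph is loopless and Hamiltonian, and its
maximum degree is at most six. The labeling given by
Proposition~\ref{prop:six} restricts to a labeling of $G$ that is rainbow at
every vertex of degree at most six. Lemma~\ref{lem:smooth} completes the
proof.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Both proofs give each edge of the cycle $C$ one label in $W$ and one in
$W+\zeta$. In Theorem~\ref{thm:main}, the linear system behind
Theorem~\ref{thm:lift} decides which coset is used by an edge leaving $C$. The
flow guarantees smoothness at the vertices of degree four on $C$ whichever
decision is made. In Theorem~\ref{thm:hamiltonian}, the coset of each chord is
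fixed in advance and the flow is adjusted to fit. This allows two chords on
each side of $C$ at every vertex.

Our results fall short of Conjecture~\ref{conj:strong} in two respects. The
first is the bound on the degrees. A rainbow vertex of degree $d$ uses $d$
labels, so no fixed set of labels can certify smoothness in this way for all
degrees.

The second is the requirement of a common cycle. The flows of
Section~\ref{sec:four} take values in $W$ on all edges leaving the cycle. They
are therefore flat at a vertex off the cycle whose neighbors all lie on it,
and Lemma~\ref{lem:rich} cannot be used there.

For maximum degree four, what remains would follow from a statement about
flows alone. Suppose that the values of a nowhere-zero three-bit flow span
$\F_2^3$ at every vertex of degree four. Splitting each such vertex into two
adjacent cubic vertices then produces a rich edge with a nonzero value, and
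Lemmas~\ref{lem:rich} and~\ref{lem:smooth} give a strong embedding. We do not
know whether every 2-connected graph of maximum degree four has such a flow.

\end{document}
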